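\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\proba}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\aut}[1]{|\operatorname{Aut}(#1)|}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Thresholds and limit laws for small subgraphs\\ in graphs and multigraphs with arbitrary degrees}
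\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of copies of a fixed graph in a random graph or multigraph whose degrees are prescribed or weighted. For every graphical degree sequence whose average tends to infinity, we prove that the probability of seeing exactly $t$ copies is asymptotically the same as in the maximum entropy graph with independent edges. Nothing else is assumed about the degrees, and the subgraph need not be balanced. The analogue for multigraphs holds when no vertex carries a positive fraction of the edges. It follows that, among these degree sequences, a subgraph appears at the latest at its Erd\H{o}s--R\'enyi threshold. As an application, we extend the Poisson law of Collet, de Panafieu, Gardy, Gittenberger and Ravelomanana for degree-weighted multigraphs to a limit theorem for all subgraphs, for simple graphs as well, and for a larger class of weights. We also characterize the infinite sets of allowed degrees for which the Erd\H{o}s--R\'enyi limit laws survive.
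\end{abstract}

\section{Introduction}

The appearance of a fixed graph $F$ in a uniform random graph with $n$ vertices and $m$ edges is one of the oldest topics of random graph theory. Erd\H{o}s and R\'enyi~\cite{ER} and Bollob\'as~\cite{Bo} located the threshold at $m=n^{2-1/d^\star(F)}$, where $d^\star(F)$ is the largest density of a subgraph of $F$. At the threshold, the number of copies is asymptotically Poisson if $F$ is strictly balanced, while other laws arise for other graphs; see~\cite[Chapter~3]{JLR}.

Collet, de Panafieu, Gardy, Gittenberger and Ravelomanana~\cite{CPGGR} considered multigraphs in which a vertex of degree $d$ has weight $\delta_d$. Their main limit law~\cite[Theorem~9]{CPGGR} is a Poisson law for strictly balanced $F$. It assumes that $\Delta(x)=\sum_d\delta_dx^d/d!$ is entire, that every ratio $\Delta^{(j)}(x)/\Delta(x)$ has a finite positive limit, and that a certain Cauchy integral concentrates near the positive axis. It does not apply to simple graphs, to subgraphs that are not strictly balanced, or to weights such as $\Delta(x)=1+\sinh x$.

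Once its degrees are known, a weighted graph is uniform. The general form of the problem is therefore to treat an arbitrary degree sequence. For regular graphs, thresholds and Poisson laws are due to Kim, Sudakov and Vu~\cite{KSV}, and for degrees much larger than $\log n$ the sandwich theorem of Behague, Il'kovi\v{c} and Montgomery~\cite{BIM} gives a comparison with independent edges. For power-law degrees, subgraph counts were found in~\cite{GHSS,HLS,St}.

The closest general results are those of Gao and Ohapkin~\cite{GO}, who estimate subgraph probabilities when the sum of the $d_{\max}$ largest degrees is $o(m)$. Larkin, McKay and Tian~\cite{LMT} allow a few vertices of linear degree, provided the subgraph has no edge at them. One-sided embeddings of graphs with independent edges were constructed in~\cite{GO2}, and used by De Silva and Gao~\cite{DG} to study thresholds for perfect matchings.

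The maximum entropy model was shown to approximate dense graphs with given degrees by Chatterjee, Diaconis and Sly~\cite{CDS} and by Barvinok and Hartigan~\cite{BH}. Very recently, Mehrdad~\cite{Me} proved that the two models are close in the normalized cut metric when $m\gg n\log n\log(m/n)$, with no bound on the degrees. That metric does not detect a bounded number of copies of $F$. To our knowledge, for arbitrary degrees it was not even known that $F$ appears beyond its Erd\H{o}s--R\'enyi threshold.

\subsubsection*{Overview of results}

Our main result is Theorem~\ref{th:main}, in Section~\ref{sec:main}. Let $G$ be a uniform simple graph with any given degrees, let $G^*$ be the maximum entropy graph with those expected degrees, and let $G[F]$ count the copies of $F$. If $m/n\to\infty$, then for all $F$ and $t$,
\[
 \proba(G[F]=t)-\proba(G^*[F]=t)\to0 .
\]
There is a parallel statement for multigraphs. The models are defined in Section~\ref{sec:models}, and Section~\ref{sec:general} contains two reductions on which the proof rests.

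Section~\ref{sec:laws} draws consequences. Theorem~\ref{th:threshold} gives a threshold criterion in terms of the degrees, sharp up to logarithmic factors. It also shows, with no logarithmic loss, that $m\gg n^{2-1/d^\star(F)}$ suffices for $F$ to appear. Theorem~\ref{th:ER} recovers the Erd\H{o}s--R\'enyi limit law of every $F$ from a single moment condition. Theorem~\ref{th:poisson} gives the Poisson law for inhomogeneous degrees, and shows that any macroscopic inhomogeneity makes a strictly balanced subgraph more likely.

We return to weights in Section~\ref{sec:weights}. Theorem~\ref{th:weights} contains \cite[Theorem~9]{CPGGR} for all densities greater than $1$. It assumes only that $\log\Delta(x)\sim\alpha x^\gamma$, and it covers all subgraphs, in simple graphs and multigraphs. Corollary~\ref{cor:sets} gives a necessary and sufficient condition for weights in $\{0,1\}$. Section~\ref{sec:end} shows that the hypotheses of Theorem~\ref{th:main} cannot be removed, and lists what remains open.

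\section{Models and definitions}\label{sec:models}

\paragraph{Subgraphs.}
We use the notation of~\cite{CPGGR}. A (multi)graph $F$ has $n(F)$ vertices, $m(F)$ edges, density $d(F)=m(F)/n(F)$, and essential density $d^\star(F)=\max_{H\subset F}d(H)$. It is \emph{strictly balanced} if its proper subgraphs have smaller density. Fixed (multi)graphs, and their subgraphs $H$, are assumed to have at least one edge and no isolated vertex. Copies are counted without regard to labels or orientations. Automorphisms act on half-edges, so a loop has two.

For a finite family $\mF$, the number of $\mF$-subgraphs of $G$ is $G[\mF]$. The restriction of $G$ to a vertex set $S$ is $G|_S$.

\paragraph{Prescribed degrees.}
Let $\vd=(d_1\ge\dots\ge d_n)$ be a degree sequence on $V=\{1,\dots,n\}$, and put
\[
 M=2m=\sum_vd_v,\qquad \mu=\frac Mn,\qquad p=\frac M{n^2},\qquad \xi_v=\frac{d_v}\mu,\qquad \vol(S)=\sum_{v\in S}d_v .
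\]
In the \emph{simple case}, $\vd$ is graphical and $G$ is a uniform simple graph with degrees $\vd$. In the \emph{multigraph case}, $G$ comes from a uniform pairing of the half-edges, that is, from the configuration model. Throughout Sections~\ref{sec:general} to~\ref{sec:laws} we assume
\begin{equation}\tag{H}\label{H}
 n+d_1=o(m).
\end{equation}
In the simple case $d_1<n$, so \eqref{H} just says that $m/n\to\infty$. We pass to subsequences freely. All implicit constants may depend on the fixed subgraphs.

\paragraph{Weighted degrees.}
A random $(n,m,\Delta)$-(multi)graph has $n$ vertices and $m$ edges, and probability proportional to $\prod_v\delta_{\deg v}$. As in~\cite{CPGGR}, the edges of a multigraph are labeled and oriented for this purpose. Given the degrees, we obtain the models above. Our results hold for every sequence satisfying \eqref{H}, so they apply conditionally to any weights.

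\paragraph{Independent edges.}
In the multigraph case, $G^*$ has independent Poisson numbers of edges, with mean $d_ud_v/M$ between $u\ne v$ and mean $d_v^2/(2M)$ for the loops at $v$.

In the simple case, $G^*$ contains each edge $uv$ independently with probability $p_{uv}$, where $(p_{uv})$ maximizes the entropy subject to $\sum_vp_{uv}=d_u$ for all $u$. By Lemma~\ref{lem:beta} in the appendix, at the cost of $1/n$ in total variation, we may assume in all proofs that
\begin{equation}\label{eq:beta}
 p_{uv}=\frac{x_ux_v}{1+x_ux_v},\qquad \Big|\sum_{v\ne u}p_{uv}-d_u\Big|\le1,\qquad d_u\le d_v\ \Rightarrow\ 0<x_u\le x_v .
\end{equation}
Conditioned on its own degrees, this graph is uniform.

Finally, $G_p$ is the binomial random graph with edge probability $p$. In the multigraph case, it is the Poisson multigraph with means $p$, and $p/2$ for loops.

\section{Two reductions for the probability of containing a subgraph}\label{sec:general}

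\subsection{Approximate independence is enough}

Let $\Omega$ be a finite set and $q\in(0,1]^\Omega$, and write $q^A=\prod_{e\in A}q_e$. A random subset $X$ of $\Omega$ is \emph{$(k,\delta)$-close} to $q$ if
\[
 (1+\delta)^{-1}q^A\le\proba(A\subset X)\le(1+\delta)q^A\qquad\text{whenever }|A|\le k.
\]
A family $\mA$ of subsets has \emph{width} $\ell$ if its members have at most $\ell$ elements. Its \emph{mass} is $\sum_{A\in\mA}q^A$, and $\up\mA$ is the collection of supersets of its members.

The next two statements are versions, for arbitrary and possibly tiny $q_e$, of the sparsification and pseudorandomness results for narrow DNF formulas of Gopalan, Meka and Reingold~\cite{GMR}. See also~\cite{DFH} for the biased cube.

\begin{lemma}\label{lem:sparse}
For all $\ell$ and $\eps>0$ there are $C$ and $\delta>0$ with the following property. Every family $\mA$ of width $\ell$ has a subfamily $\mA'$ of mass at most $C$ such that $\proba(X\in\up\mA\setminus\up{\mA'})\le\eps$ for every $X$ that is $(2\ell,\delta)$-close to $q$.
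\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $L$ be large, and take a maximal subfamily $\mA'$ such that
\[
 w_B:=\sum_{A\in\mA',\,A\supset B}q^{A\setminus B}\le2L^{\ell-|B|}\qquad\text{for all }|B|\le\ell .
\]
Its mass is at most $2L^\ell$. Let $\mB$ be the family of sets $B$ with $|B|<\ell$ and $w_B\ge L^{\ell-|B|}$. By maximality, every member of $\mA\setminus\mA'$ contains a member of $\mB$.

For $B\in\mB$, let $Z$ count the $A\in\mA'$ with $B\subset A\subset X$. Conditionally on $B\subset X$, we have $\esp Z\ge(1+\delta)^{-2}w_B$. Sorting pairs of sets by their intersection gives
\[
 \esp Z^2\le(1+\delta)^2\big(w_B^2+w_B\,2^{\ell+1}L^{\ell-|B|-1}\big)\le(1+\delta)^2w_B^2\,(1+2^{\ell+1}/L).
\]
Hence $\proba(Z=0\mid B\subset X)\le6\delta+2^{\ell+1}/L$, by the Cauchy--Schwarz inequality.

Apply the induction hypothesis to $\mB$ with error $\eps/2$. This gives a subfamily $\mB'$ whose mass is at most a constant $C'$ independent of $L$. A union bound over $\mB'$ yields
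\[
 \proba(X\in\up\mA\setminus\up{\mA'})\le\eps/2+2C'(6\delta+2^{\ell+1}/L),
\]
which is at most $\eps$ for large $L$ and small $\delta$.
\end{proof}

\begin{proposition}[Approximate independence, bounded width]\label{prop:fool}
For all $\ell$ and $\eps>0$ there are $k$ and $\delta>0$ such that
\[
 |\proba(X\in\up\mA)-\proba(Y\in\up\mA)|\le\eps
\]
for all $\Omega$ and $q$, all families $\mA$ of width $\ell$, and all $X,Y$ that are $(k,\delta)$-close to $q$.
\end{proposition}

\begin{proof}
We may assume that $Y$ has the product law with marginals $q$. We use induction on $\ell$, starting from the trivial case $\ell=0$. By Lemma~\ref{lem:sparse}, it suffices to treat families of mass at most a constant $C$.

Fix $\theta>0$. Let $k'$ and $\delta'\le\theta$ be given by the induction hypothesis for width $\ell-1$ and error $\theta$. Call $X$ \emph{$j$-good} if it is $(k'+j\ell,\delta_j)$-close to $q$, where $(1+\delta_j)^{2^j}=1+\delta'$. If $X$ is $j$-good and $|A|\le\ell$, then $X\setminus A$ conditioned on $A\subset X$ is $(j-1)$-good on $\Omega\setminus A$.

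Let $\mB$ have width $\ell-1$, and let $\mA=\{A_1,A_2,\dots\}$ have width $\ell$ and mass $w\le C$. We claim that if $X$ is $j$-good, then the probabilities of $\up{\mB\cup\mA}$ for $X$ and $Y$ differ by at most
\[
 f_j(w)=\theta(1+C)e^w+w^j/j! .
\]
This is trivial for $j=0$. For $j\ge1$, put $\mA_i=\{A_1,\dots,A_{i-1}\}$, of mass $w_i$, and write
\[
 \proba(X\in\up{\mB\cup\mA})=\proba(X\in\up\mB)+\sum_i\proba(A_i\subset X)\,\proba\big(X\notin\up{\mB\cup\mA_i}\mid A_i\subset X\big).
\]
After the removal of $A_i$, the members of $\mA_i$ that met $A_i$ have at most $\ell-1$ elements, and can be added to $\mB$. The others have mass at most $w_i$. By induction on $j$, the difference is at most
\[
 \theta+\sum_iq^{A_i}\big(\theta+f_{j-1}(w_i)\big)\le\theta(1+C)+\int_0^wf_{j-1}(s)\,\mathrm ds=f_j(w).
\]
This proves the claim. Now take $\mB$ empty, $j$ large and $\theta$ small.
\end{proof}

\subsection{Vertices of small degree can be deleted}\label{sec:small}

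Fix $0<\eps<1/2$. Let $U$ be the longest final segment of $V$ with $\vol(U)\le\eps M$. Let $V'=V\setminus U$, and let $K$ be the smallest degree in $V'$. By \eqref{H},
\begin{equation}\label{eq:U}
 \vol(U)\sim\eps M,\qquad K\ge\eps\mu\to\infty,\qquad K=o(M),\qquad d_u\le K\ \text{ for }u\in U.
\end{equation}
The next proof uses a variant of the exchange of neighbourhoods known as a curveball trade~\cite{SNBFS}.

\begin{proposition}[Small degrees, simple graphs and multigraphs]\label{prop:trade}
For a finite family $\mF$ and $\Gamma\in\{G,G^*\}$,
\[
 \proba(\Gamma[\mF]>0)-\proba(\Gamma|_{V'}[\mF]>0)\le C_\mF\,\eps+o(1).
\]
\end{proposition}

\begin{proof}
Let $r$ bound the numbers of vertices and edges in the members of $\mF$.

\step{The transformations.}
For $u\in U$ and $v\in V'$ we define a random transformation $\Gamma\mapsto\Gamma^{uv}$ that preserves the law of $\Gamma$.
\begin{itemize}
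\item \emph{Configuration model.} Exchange the half-edges of $u$ with $d_u$ uniformly chosen half-edges of $v$.
\item \emph{Poisson multigraph.} Move every edge end at $u$ to $v$. Move each end originally at $v$ to $u$, independently with probability $d_u/d_v$. This preserves the intensity measure.
\item \emph{Uniform simple graph.} Let $P=N(u)\setminus N[v]$ and $Q=N(v)\setminus N[u]$, where $N[\cdot]$ is the closed neighbourhood. Transfer $P$ to $v$, and transfer a uniform subset of $Q$ of size $|P|$ to $u$. The transition probabilities are symmetric, and $|P|\le|Q|\,d_u/d_v$.
\item \emph{The model \eqref{eq:beta}.} Transfer $P$ to $v$, and transfer each element of $Q$ to $u$ independently with probability $x_u/x_v$. Detailed balance holds at each third vertex. Since $p_{uw}\ge(x_u/x_v)p_{vw}$ for $w\ne u,v$, the ratio $x_u/x_v$ is at most the ratio of the expected degrees, hence at most $2(d_u+1)/d_v$.
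\end{itemize}
In all four cases, an $\mF$-subgraph $C$ of $\Gamma$ has the following fate. If $v\notin C$, then $C$ survives, with $u$ replaced by $v$ if $u\in C$. If $v\in C$ and $u\notin C$, then $C$ is destroyed with probability at most $4r(d_u+1)/d_v$.

\step{Balance of the flows.}
Let $\mE_j$ be the property of having an $\mF$-subgraph with at most $j$ vertices in $U$. For $j\ge1$, invariance of the law gives
\[
 \sum_{u\in U,\,v\in V'}d_v\,\proba(\Gamma\notin\mE_{j-1},\ \Gamma^{uv}\in\mE_{j-1})
 =\sum_{u\in U,\,v\in V'}d_v\,\proba(\Gamma\in\mE_{j-1},\ \Gamma^{uv}\notin\mE_{j-1}).
\]
If $\Gamma\in\mE_j\setminus\mE_{j-1}$, choose a copy $C$ with $j$ vertices in $U$, and let $u$ be one of them. Then $\Gamma^{uv}\in\mE_{j-1}$ for every $v\in V'\setminus C$. So the left side is at least $(M/2-rd_1)\,\proba(\mE_j\setminus\mE_{j-1})$.

If $\Gamma\in\mE_{j-1}$, choose a copy $C$ witnessing this. Only the terms with $v\in C$ contribute to the right side. Those with $u\in C$ contribute at most $r^2d_1$, and the others at most $4r^2(\vol(U)+n)$. Thus $\proba(\mE_j\setminus\mE_{j-1})\le8r^2\eps+o(1)$, and we sum over $1\le j\le r$.
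\end{proof}

\section{Number of small subgraphs for prescribed degrees}\label{sec:main}

\begin{theorem}[Comparison, arbitrary degrees, simple graphs and multigraphs]\label{th:main}
Assume \eqref{H}. For every fixed (multi)graph $F$ and every fixed $t\ge0$,
\[
 \proba(G[F]=t)-\proba(G^*[F]=t)\to0 .
\]
The same holds for the joint probabilities of finitely many subgraph counts.
\end{theorem}

An event $\{G[F_1]\ge t_1,\dots,G[F_s]\ge t_s\}$ says that $G$ contains a member of a finite family, namely the unions of the required copies. It is therefore enough to prove
\begin{equation}\label{eq:goal}
 \proba(G[\mF]>0)-\proba(G^*[\mF]>0)\to0
\end{equation}
for every finite family $\mF$. By Proposition~\ref{prop:trade}, it is also enough to prove \eqref{eq:goal} for the restrictions to $V'$, for each fixed $\eps$.

\subsection{Multigraphs}

Let $A$ be a multiset of boundedly many pairs in $V'$, of which $l$ are loops. The corresponding joint factorial moment of the edge multiplicities of $G$ is
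\[
 \frac{\prod_vd_v(d_v-1)\cdots(d_v-\deg_Av+1)}{2^l(M-1)(M-3)\cdots(M-2|A|+1)} .
\]
Since $K\to\infty$, this is uniformly asymptotic to the same moment for $G^*$.

Give each edge an independent uniform mark in $\{1,\dots,N\}$, and record the set of (pair, mark) couples that occur. For fixed $n$, as $N\to\infty$, the probability of containing a given set of $j$ couples is asymptotic to $N^{-j}$ times the factorial moment. Moreover, all marks are distinct with probability tending to $1$.

Hence, for any $k$ and $\delta$, if $n$ and then $N$ are large, the two random sets are $(k,\delta)$-close to the same $q$. When the marks are distinct, containing an $\mF$-subgraph is an event $\up\mA$ of bounded width. Proposition~\ref{prop:fool} proves \eqref{eq:goal}.

\subsection{Simple graphs with many large degrees}

Let $r\ge3$ bound the number of vertices in the members of $\mF$, and put $\eta=1/(2r^2)$. Consider the largest $k$, if any, with $d_k\ge\sqrt M\,k^{-\eta}$. Along a subsequence, one of the following holds.
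\begin{description}
\item[Case A.] There is $k\to\infty$ with $d_k\ge\sqrt M\,k^{-\eta}$.
\item[Case B.] There is a constant $h\ge0$ such that $d_v/\sqrt M\to\infty$ for $v\le h$, and $d_v=O(\sqrt M\,v^{-\eta})$ uniformly for $v>h$.
\end{description}
In Case A we know nothing about individual edge probabilities, but we can find a clique. The next lemma does not use \eqref{H}. A related phenomenon for very large degrees appears in~\cite{FJP}.

\begin{lemma}\label{lem:clique}
Fix $c>0$. If $k$ vertices have degree at least $b=c\sqrt M\,k^{-\eta}$, then $\proba(G[K_r]=0)=O(k^{-1/2})$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these vertices. We may assume that $k$ is large. Since $M\ge k$, so is $b$.

In a given graph, call a pair $u,v\in S$ \emph{blocked} if fewer than $d_ud_v/r^2$ of the pairs $(a,a')\in N(u)\times N(v)$ fail to be edges. If all the pairs in an $r$-set are blocked, then independent uniform neighbours of its vertices form a $K_r$ with positive probability. So, by Ramsey's theorem and averaging, a $K_r$-free graph has $\Omega(k^r)$ sets $Z\subset S$ of size $r$ with no blocked pair.

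Starting from such a graph and such a set $Z$, insert the missing edges of $Z$ in a fixed order. To insert $uv$, replace two edges $ua,va'$ by $uv,aa'$, where $a,a'$ are distinct, non-adjacent and outside $Z$. Only boundedly many edges change in the whole process. Each step therefore has at least $d_ud_v/r^2-O(d_u+d_v)=\Omega(b^2)$ options, and we choose one uniformly. Stop as soon as the graph contains a $K_r$. This takes $j$ steps, with $1\le j\le\binom r2$, and each run of length $j$ has probability $O(b^{-2j})$.

We count the runs of length $j$ that end at a given graph, in which we fix a clique $C$ of size $r$. A run is determined by $Z$, the inserted pairs, and the $j$ oriented edges $aa'$, each of which has at most $M$ choices going backwards. The last step created an edge of $C$. If this edge is $uv$, there are $O(k^{r-2})$ choices for $Z$. If it is $aa'$, the last oriented edge has $O(1)$ choices. So there are $O(k^rM^j(k^{-2}+M^{-1}))$ runs.

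Summing the probabilities of all runs in the two ways gives
\[
 \proba(G[K_r]=0)=O\Big(\sum_{j\le\binom r2}(M/b^2)^j\,k^{-1}\Big)=O(k^{-1/2}).\qedhere
\]
\end{proof}

In Case A, with high probability, $G^*$ has at most $M$ edges, and at least $k/2$ of its vertices have degree at least $d_k/2$. This follows from the inequalities of Chebyshev and Markov. Conditioning on the degrees, we see that Lemma~\ref{lem:clique} applies to $G^*$ too. Both probabilities in \eqref{eq:goal} thus tend to $1$.

\subsection{Simple graphs with few large degrees}

We now assume Case B. The vertices $v\le h$ are \emph{hubs}, and the others are \emph{ordinary}. Hubs may have degree as large as $n-1$, and they may belong to copies of $F$. Since $n=o(M)$,
\begin{equation}\label{eq:vol}
 \text{every set of $O(\sqrt M)$ vertices has volume $o(M)$.}
\end{equation}
Define
\[
 y_u=\frac{x_u}{\sqrt M},\qquad \varphi(y)=\sum_{w\in V}\frac{yd_w}{1+yd_w}.
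\]

\begin{lemma}\label{lem:x}
The following estimates hold uniformly.
\begin{itemize}
\item[i)] For ordinary $v$, we have $x_v\sqrt M=(1+o(1))d_v+O(1)$.
\item[ii)] If $d_u\to\infty$, then $x_u\sqrt M\ge(1-o(1))d_u$ and $\varphi(y_u)=d_u+o(y_uM)$. Moreover $\varphi(y)\le d_u+o(yM)$ when $y\le y_u$ and $yM\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a=h+1$, $\sigma=\sum_{v>h}x_v$ and $S=\{v>h:x_ax_v\ge1\}$. The expected degree of $a$ shows that $|S|=O(\sqrt M)$. By \eqref{eq:vol}, the expected number of edges meeting $S$ or a hub is $o(M)$. So the sum $\sigma'$ of $x_v$ over the ordinary $v\notin S$ satisfies $\sigma'^2\ge M-o(M)$. If $x_a\ge1$, then $d_a+1\ge x_a\sigma'/2$. In any case, $x_a=O(1)$.

For ordinary $v$ we now have $d_v+1\ge x_v(\sigma-x_v)/(1+x_a^2)$, so $x_v=O(v^{-\eta})$. As $\sigma\to\infty$, this implies $\sum_{v>h}x_v^2=o(\sigma)$. Therefore
\[
 d_v+O(1)=\sum_{w>h,\,w\ne v}p_{vw}=(1-o(1))\,x_v\sigma .
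\]
Summing over $v>h$ gives $\sigma^2\sim M$, and i) follows.

For any $u$ we have $d_u\le x_u\sigma+O(1)$, which is the first claim of ii). By i), when $yM\to\infty$,
\[
 \varphi(y)=\sum_{w\ne u}\frac{y\sqrt M\,x_w}{1+y\sqrt M\,x_w}+o(yM).
\]
The sum increases with $y$, and equals $d_u+O(1)$ at $y=y_u$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $A$ be a set of boundedly many pairs in $V'$ with $\proba(A\subset G)>0$, and let $uv\notin A$ be a pair in $V'$. Then, uniformly,
\[
 P:=\proba(uv\in G\mid A\subset G)\sim p_{uv}.
\]
\end{lemma}

\begin{proof}
All graphs in this proof contain $A$. The switchings are of the classical kind used in~\cite{GO}.

\step{Two hubs.}
If $u$ and $v$ are hubs, then $p_{uv}\to1$ by Lemma~\ref{lem:x}. A graph without $uv$ admits at least $(d_u-O(1))(d_v-O(1))-n-M$ switchings that replace $ua,va'$ by $uv,aa'$ and keep $A$. Each graph arises from at most $M$ switchings. Since $d_ud_v/M\to\infty$, we get $P\to1$. From now on, $v$ is ordinary.

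\step{Exchanging one neighbour.}
Let $\pi(S)=\proba(N(u)=S\mid A\subset G)$. Let $T$ be the set of ordinary vertices $w\ne u$ with $uw\notin A$. Take $w,w'\in T$ with $w\in S$, $w'\notin S$ and $d_{w'}\ge\sqrt\mu$, and put $S'=S\cup\{w'\}\setminus\{w\}$. We claim that
\begin{equation}\label{eq:swap}
 \pi(S)\,d_{w'}\le(1+o(1))\,\pi(S')\,d_w .
\end{equation}
Given a graph with $N(u)=S$, choose an ordinary neighbour $z\notin V(A)\cup\{w\}$ of $w'$. Then choose an oriented edge $ab$ with both ends outside $N[z]\cup N[w]\cup V(A)$. This set contains $u$ and $w'$. By \eqref{eq:vol}, there are $(1-o(1))d_{w'}M$ choices. Replacing $uw,w'z,ab$ by $uw',za,bw$ gives a graph with $N(u)=S'$. Each such graph arises at most $d_wM$ times, which proves \eqref{eq:swap}.

\step{A lower bound.}
Let $y$ satisfy $yM\to\infty$ and $yK=O(1)$, and put $q_w=yd_w/(1+yd_w)$. Define
\[
 Q^+(S)=\sum_{w\in T\cap S}(1-q_w),\qquad Q^-(S)=\sum_{w\in T\setminus S}q_w,\qquad Q=\max(Q^+,Q^-).
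\]
The difference $Q^+-Q^-=|S\cap T|-\sum_Tq_w$ depends on $S$ only through $|S\cap T|$. By \eqref{eq:U}, for every $S$,
\[
 2Q(S)\ge\sum_{w\in T\cap U}q_w(1-q_w)=\Omega(yM).
\]
An exchange alters $Q$ by at most $1$, so $Q(S')\sim Q(S)$. With $w'=v$, inequality \eqref{eq:swap} reads
\[
 \pi(S)\,q_v(1-q_w)\le(1+o(1))\,\pi(S')\,(1-q_v)q_w .
\]
Divide by $Q$, and sum over all $S\not\ni v$ and $w\in S\cap T$. We obtain
\begin{equation}\label{eq:Q}
 q_v\sum_{S\not\ni v}\pi(S)\frac{Q^+(S)}{Q(S)}\le(1+o(1))(1-q_v)\sum_{S'\ni v}\pi(S')\frac{Q^-(S')}{Q(S')}.
\end{equation}
When $\pi(S)>0$ we have $Q^+-Q^-=d_u-\varphi(y)+O(1)$. So if $\varphi(y)\le d_u+o(yM)$, then $Q^+/Q=1-o(1)$, and \eqref{eq:Q} gives $q_v(1-P)\le(1+o(1))(1-q_v)P$. Thus
\begin{equation}\label{eq:low}
 \varphi(y)\le d_u+o(yM)\quad\Longrightarrow\quad P\ge(1-o(1))q_v .
\end{equation}

\step{An upper bound.}
Remove from $T$ the vertices of degree less than $\sqrt\mu$. Their volume is at most $n\sqrt\mu=o(M)$, so we still have $Q=\Omega(yM)$. Now \eqref{eq:swap} holds in both directions, so \eqref{eq:Q} also holds with its two sides exchanged. For $\pi(S)>0$ we have $Q^+-Q^-\le d_u-\varphi(y)+o(yM)$. So if $\varphi(y)\ge d_u-o(yM)$, then $Q^-/Q=1-o(1)$ and $(1-q_v)P\le(1+o(1))q_v(1-P)$. Thus
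\begin{equation}\label{eq:upp}
 \varphi(y)\ge d_u-o(yM)\quad\Longrightarrow\quad P\le(1+o(1))q_v .
\end{equation}

\step{Conclusion.}
By Lemma~\ref{lem:x}, we have $p_{uv}\sim y_ud_v/(1+y_ud_v)$ and $y_uM\to\infty$. Along any sequence of choices of $A,u,v$, we may assume that $y_uK$ is bounded or tends to infinity. In the first case, \eqref{eq:low} and \eqref{eq:upp} with $y=y_u$ give $P\sim p_{uv}$. In the second case $p_{uv}\to1$. For any constant $L$, \eqref{eq:low} with $y=L/K$ then gives $P\ge L/(1+L)-o(1)$, so $P\to1$.
\end{proof}

Adding the edges of $A$ one at a time, we find that $\proba(A\subset G)\sim\prod_{uv\in A}p_{uv}$, uniformly over bounded sets $A$ of pairs in $V'$. Proposition~\ref{prop:fool} proves \eqref{eq:goal} in Case B, and the proof of Theorem~\ref{th:main} is complete. \qed

\section{Thresholds and limit laws}\label{sec:laws}

\subsection{Thresholds}

Put $\hat d_k=\max(d_k,\mu)$, and define
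\[
 \Phi_F(\vd)=\max_\kappa\ \min_{H\subset F}\ \prod_{a\in V(H)}\kappa(a)\prod_{ab\in E(H)}\frac{\hat d_{\kappa(a)}\hat d_{\kappa(b)}}M ,
\]
where $\kappa$ runs over the injections $V(F)\to V$. For constant degrees, this is asymptotic to the classical quantity $\min_Hn^{n(H)}p^{m(H)}$ of~\cite{JLR}. Optimizing over the degrees of the host vertices is an idea used for power laws in~\cite{HLS}.

\begin{theorem}[Threshold, arbitrary degrees, simple graphs and multigraphs]\label{th:threshold}
Assume \eqref{H}.
\begin{itemize}
\item[i)] If $\Phi_F(\vd)\to\infty$, then $\proba(G[F]>0)\to1$.
\item[ii)] If $\Phi_F(\vd)=o((\log n)^{-n(F)})$, then $\proba(G[F]>0)\to0$.
\item[iii)] If $m/n^{2-1/d^\star(F)}\to\infty$, then $G[F]\to\infty$ in probability, whatever the degrees.
\end{itemize}
\end{theorem}

\begin{proof}
In Case A, Lemma~\ref{lem:clique} shows that $F$ appears, and a choice of $\kappa$ with values close to $k$ shows that $\Phi_F\to\infty$. So for i) and ii) we may assume Case B or the multigraph case. By Theorem~\ref{th:main}, we may work in $G^*$.

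\step{Proof of i).}
Let $(\nu_a)_{a\in V(F)}$ be probability vectors with disjoint supports, on vertices of degree at least $\mu/2$. For an edge $ab$ of $F$ and vertices $u,v$ in the two supports, let $I$ be the indicator that $uv$ is present. In the multigraph case, we first split $G^*$ into $m(F)$ independent Poisson parts, and use a different part for each edge of $F$. These indicators are independent. Their odds $\esp I/(1-\esp I)$ are $\Omega(d_ud_v/M)$, by Lemma~\ref{lem:x} in the simple case.

Let $Z$ be the sum, over all maps $\phi:V(F)\to V$, of $\prod_a\nu_a(\phi(a))\prod_{E(F)}I/\esp I$. Then $\esp Z=1$. Writing each factor as $1+(I-\esp I)/\esp I$ expands $Z$ into orthogonal terms, so
\begin{equation}\label{eq:var}
 \proba(G^*[F]=0)\le\operatorname{Var}Z=O\Big(\sum_{H\subset F}M^{m(H)}\prod_{a\in V(H)}\sum_v\nu_a(v)^2d_v^{-\deg_Ha}\Big).
\end{equation}

Take an optimal $\kappa$. Partition $V$ into classes $V_a$ by putting $\kappa(a)$ in $V_a$ and dealing out the other vertices cyclically. If $d_{\kappa(a)}\ge\mu$, let $\nu_a$ be uniform on the $\Omega(\kappa(a))$ vertices $v\le\kappa(a)$ of $V_a$. Otherwise, let $\nu_a(v)$ be proportional to $d_v$ on the vertices of $V_a$ of degree at least $\mu/2$. These have volume $\Omega(M)$, because $d_1=o(M)$. In both cases, for $j\ge1$,
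\[
 \sum_v\nu_a(v)^2d_v^{-j}=O\big(\kappa(a)^{-1}\hat d_{\kappa(a)}^{\,-j}\big).
\]
Hence \eqref{eq:var} is $O(1/\Phi_F)$.

\step{Proof of ii).}
Fix $\eps$ as in Section~\ref{sec:small}. On $V'$, the mean number of edges between $u$ and $v$ is $O_\eps(d_ud_v/M)$. By Lemma~\ref{lem:x}, this needs checking only for a hub $u$ and an ordinary vertex $v$. There, put $y=\min(y_u,1/K)$. Then $p_{uv}\le2yd_v$, while $d_u\ge\varphi(y)-o(yM)\ge\eps yM/3$, as required.

The \emph{type} of an injection $\phi:V(F)\to V$ records the relative order of its values and the interval $[2^i,2^{i+1})$ containing each of them. There are $O((\log n)^{n(F)})$ types. Each type has a pointwise smallest member $\kappa$, and its members satisfy $\kappa\le\phi\le2\kappa$. Let $H$ attain the minimum for $\kappa$. The expected number of copies of $H$ in $G^*|_{V'}$ placed according to this type is $O_\eps(\Phi_F)$. So, with high probability, $G^*|_{V'}$ has no copy of $F$. We conclude with Proposition~\ref{prop:trade}, letting $\eps\to0$.

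\step{Proof of iii).}
A choice of $\kappa$ with values close to $n$ gives $\Phi_F=\Omega(\min_Hn^{n(H)}p^{m(H)})$, which tends to infinity. The same holds for a disjoint union of $t$ copies of $F$, which has the same essential density. Now apply i).
\end{proof}

\subsection{Limit laws}

Let $D$ be the maximum degree of $F$. Suppose that $\sum_v\xi_v^D=O(n)$ and $m=O(n^{2-1/d^\star(F)})$. Since $d^\star(F)\le D/2$, we have $d_v^2/M=p\xi_v^2=O(v^{-2/D})$. In the simple case we are thus in Case B, with no hub. By Lemma~\ref{lem:x}, or directly for multigraphs, the mean number of edges of $G^*$ between $u$ and $v$ is at most
\begin{equation}\label{eq:mean}
 (1+o(1))\,p\,(\xi_u+o(1))(\xi_v+o(1)).
\end{equation}
Also, whenever $p\to0$ and we are not in Case A, this mean is asymptotic to $p\xi_u\xi_v$ if $\xi_u$ and $\xi_v$ stay away from $0$ and $\infty$. Both expressions are halved for loops.

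\begin{theorem}[Erd\H{o}s--R\'enyi limit laws, all subgraphs]\label{th:ER}
Assume \eqref{H}, and let $F$ be any (multi)graph, with maximum degree $D$. If $\sum_v|\xi_v-1|^D=o(n)$, then for every $t$,
\[
 \proba(G[F]=t)-\proba(G_p[F]=t)\to0 .
\]
\end{theorem}

In particular, Theorem~\ref{th:threshold}~iii) is best possible.

\begin{proof}
We may assume that $m/n^{2-1/d^\star(F)}$ has a limit in $[0,\infty]$. If the limit is infinite, both counts tend to infinity, by Theorem~\ref{th:threshold} and its classical counterpart for $G_p$.

Otherwise, let $H$ be the union of the subgraphs of $F$ of density $d^\star(F)$. It has density $d^\star(F)$ too. If the limit is $0$, then by \eqref{eq:mean} the expected number of copies of $H$ tends to $0$, both in $G^*$ and in $G_p$.

Suppose that the limit is finite and positive. Choose $\theta\to0$ so slowly that $S=\{v:|\xi_v-1|\le\theta\}$ satisfies $\sum_{v\notin S}(\xi_v+1)^D=o(n)$. On $S$, the edge means of $G^*$ are asymptotic to $p$. Deleting each edge with probability $o(1)$ spares any given bounded subgraph with high probability. By symmetry, so does the removal of $o(n)$ vertices from $G_p$. Hence $G^*|_S$ and $G_p$ contain a member of any fixed finite family with asymptotically the same probability. In particular,
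\[
 \proba(G^*[F]\ge t)\ge\proba(G_p[F]\ge t)-o(1).
\]

By \eqref{eq:mean}, with high probability all the copies of $H$ in $G^*$ lie in $S$. If $H=F$, this finishes the proof. Otherwise, every $J$ with $H\subsetneq J\subset F$ has smaller density than $H$, so $n^{n(J)-n(H)}p^{m(J)-m(H)}\to\infty$. By the second moment method, the number of extensions to $F$ of a given copy of $H$ in $G_p$ tends to infinity in probability. The expected number of copies of $H$ is bounded. So, for $t\ge1$,
\[
 \proba(G^*[F]\ge t)\le\proba(G^*[H]>0)=\proba(G_p[H]>0)+o(1)\le\proba(G_p[F]\ge t)+o(1).\qedhere
\]
\end{proof}

\begin{theorem}[Poisson law, strictly balanced, arbitrary degrees]\label{th:poisson}
Assume \eqref{H}. Let $F$ be strictly balanced, with density $d>1$ and maximum degree $D$, and let $m\sim cn^{2-1/d}$ with $c>0$. Suppose that the empirical distribution of the $\xi_v$ converges weakly to the law of $W$, as it always does along a subsequence. Put
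\[
 \lambda=\frac{(2c)^{m(F)}}{\aut F},\qquad \lambda_W=\lambda\prod_{a\in V(F)}\esp\, W^{\deg a}.
\]
\begin{itemize}
\item[i)] If $\frac1n\sum_v\xi_v^D\to\esp\,W^D<\infty$, then $G[F]$ converges in law to $\Po(\lambda_W)$.
\item[ii)] With no moment condition, $\liminf\proba(G[F]\ge t)\ge\proba(\Po(\lambda)\ge t)$ for all $t\ge1$. The inequality is strict unless $W=1$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
Take $r\ge t\,n(F)$. Case A is excluded under i), and it gives ii) at once. So we may assume Case B or the multigraph case, and work in $G^*$.

Let $S_L=\{v:1/L\le\xi_v\le L\}$, where $L$ and $1/L$ are not atoms of $W$. On $S_L$ the edge means are asymptotic to $p\xi_u\xi_v$. A connected union of two or more distinct copies of $F$ is denser than $F$, so its expected count in $S_L$ tends to $0$. Only disjoint copies therefore contribute to the factorial moments. It follows that $G^*|_{S_L}[F]$ converges in law to a Poisson variable with parameter
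\[
 \lambda\prod_a\esp\big(W^{\deg a};\,1/L\le W\le L\big),
\]
which increases to $\lambda_W$ as $L\to\infty$. Under i), the $\xi_v^D$ are uniformly integrable. By \eqref{eq:mean}, the expected number of copies not contained in $S_L$ then tends to $0$ as $n\to\infty$ and then $L\to\infty$. This proves i).

For ii), note that $\esp\,W\le1$. If $\esp\,W=1$, Jensen's inequality gives $\lambda_W\ge\lambda$, strictly unless $W=1$, and the restriction to $S_L$ suffices.

If $\esp\,W<1$, then for every $L$ the vertices with $\xi_v\ge L$ eventually have volume at least $(1-\esp\,W)M/2$. Apply \eqref{eq:var} to $t$ disjoint copies of $F$, with $\nu_a(v)$ proportional to $d_v$ on classes obtained by dealing out these vertices cyclically. The term of $H$ is
\[
 O\big(L^{n(H)-2m(H)}\,n^{-n(H)}p^{-m(H)}\big).
\]
This is $o(1)$ if $H$ is a matching, and $O(1/L)$ otherwise. Hence $\proba(G^*[F]\ge t)\to1$.
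\end{proof}

\section{Graphs and multigraphs with weighted degrees}\label{sec:weights}

We now fix the weights, and consider only those $(n,m)$ for which some (multi)graph has positive weight. Degree sequences are no longer sorted.

\begin{theorem}[Limit laws, weights, all subgraphs, simple graphs and multigraphs]\label{th:weights}
Let $\Delta$ be entire, with nonnegative coefficients, and suppose that $\log\Delta(x)\sim\alpha x^\gamma$ as $x\to+\infty$, for some $\alpha,\gamma>0$. Let $n\log n\ll m\ll n^2$, and let $G$ be a random $(n,m,\Delta)$-graph or $(n,m,\Delta)$-multigraph. Then, for every $F$ and $t$,
\[
 \proba(G[F]=t)-\proba(G_p[F]=t)\to0 .
\]
In particular, if $F$ is strictly balanced with density $d>1$ and $m\sim cn^{2-1/d}$, then $G[F]$ converges in law to $\Po\big((2c)^{m(F)}/\aut F\big)$.
\end{theorem}

The condition $\Delta'(x)/\Delta(x)\to\alpha$ of~\cite{CPGGR} implies our hypothesis with $\gamma=1$. No condition on higher derivatives or on periodicity is needed.

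\begin{proof}
Fix $0<\eps<1$, and let $B=\{v:d_v>(1+\eps)\mu\}$. We shall prove that
\begin{equation}\label{eq:B}
 \proba\big(\vol(B)\ge\mu\log^2n\big)\to0 .
\end{equation}
Outside this event, $\sum_v(\xi_v-1)_+^D\le\eps n+(\log n)^{2D}$ for every $D\ge1$. Moreover $\sum_v(1-\xi_v)_+=\sum_v(\xi_v-1)_+$. As $\eps$ is arbitrary, \eqref{H} and the hypothesis of Theorem~\ref{th:ER} then hold in probability, and the result follows.

\step{The coefficients.}
Rescaling $x$ does not change the model, so assume that $\log\Delta(x)\sim x^\gamma/\gamma$. For $d$ in the support $\mS$ of $\Delta$, write
\[
 a_d=\delta_d/d!,\qquad \gamma\log a_d=d-d\log d+\rho_d .
\]
The bound $a_d\le\Delta(d^{1/\gamma})\,d^{-d/\gamma}$ gives $\rho_d\le o(d)$.

Let $f(z)=z\log z-z+1$. The terms of $\Delta(y^{1/\gamma})$ are $\exp\big((y-yf(d/y)+\rho_d)/\gamma\big)$, and those with $d>Cy$ are negligible for a large constant $C$. The largest term is therefore $\exp(y/\gamma+o(y))$. Its index must satisfy $d\sim y$ and $\rho_d=o(d)$. So there is an infinite set $\mS'\subset\mS$ along which $\rho_d=o(d)$, and whose consecutive elements have ratio tending to $1$. Adding finitely many elements, we may assume that $\mS'$ contains $s_0=\min\mS$, and that $\gcd(\mS'-s_0)=\gcd(\mS-s_0)=:g$.

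There is a constant $R_0$ such that every multiple $R$ of $g$ in $[R_0,n]$ is a sum of $O(\log n)$ elements of $\mS'-s_0$. Indeed, all large multiples of $g$ are sums of such elements, and as long as $R\ge2R_0$ we can subtract an element lying in $[R/4,R/2]$.

\step{Changing the degree sequence.}
The probability of $\vd$ is proportional to $\psi(\vd)\prod_va_{d_v}$. Here $\psi=1$ for multigraphs. For simple graphs, $\psi(\vd)$ is $\prod_vd_v!$ times the number of graphs with degrees $\vd$.

Let $\vd$ have positive probability, with $k=\vol(B)\ge\mu\log^2n$. Let $J$ consist of $B$ and the $\min(n-|B|,\lceil2k/(\eps\mu)\rceil)$ vertices of smallest degree. Let $j=|J|$, and let $\mu'$ be the average degree in $J$. The added vertices have average degree at most $\mu$, so
\[
 j=\Theta(k/\mu),\qquad \Omega(\mu)\le\mu'\le(1+\eps/2)\mu .
\]

We construct new degrees $d'_v\in\mS'$ on $J$, with the same sum. The number $R=j(\mu'-s_0)$ is a multiple of $g$. Put $i=\lceil C\log n\rceil$ with $C$ large, so that $i=o(j)$. Let $b<b'$ be the consecutive elements of $\mS'-s_0$ with $b\le(R-R_0)/(j-i)<b'$. Both are asymptotic to $\mu'$. Choose $j-i$ values in $\{b,b'\}$ so that $R$ minus their sum lies in $[R_0,R_0+b'-b)$. This remainder is $o(\mu)$, and it is a sum of $i$ elements of $\mS'-s_0$, zeros being allowed. Adding $s_0$ to these $j$ values defines $\vd'$ on $J$, and we keep $d'_v=d_v$ elsewhere. Thus $j-i$ of the new degrees are $(1+o(1))\mu'$, and the other $i$ are $o(\mu)$.

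\step{Comparing the probabilities.}
By Lemma~\ref{lem:move}~i) in the appendix, making the degrees in $J$ equal to within $1$ does not decrease $\psi$. All degrees are then at most $2\mu$. From there we reach $\vd'$ in $o(j\mu)+O(\mu\log n)=o(k)$ unit moves. By Lemma~\ref{lem:move}~ii), we get $\psi(\vd')\ge e^{-o(k)}\psi(\vd)$.

Up to a term that is the same for $\vd$ and $\vd'$,
\[
 \gamma\sum_{v\in J}\log a_{d_v}=-\mu'\sum_{v\in J}f(d_v/\mu')+\sum_{v\in J}\rho_{d_v}.
\]
For $\vd'$, the right side is $o(k)$. For $\vd$, it is at most $-\Omega(k)$, since $f\ge0$ and $\mu'f(d_v/\mu')=\Omega(d_v)$ for $v\in B$. So $\vd'$ is $e^{\Omega(k)}$ times as likely as $\vd$.

For a given $k$, each $\vd'$ comes from at most $(nM)^{O(k/\mu)}$ sequences $\vd$. This number is $e^{o(k)}$, because $\mu\gg\log n$. Hence $\proba(\vol(B)=k)\le e^{-\Omega(k)}$, and summing over $k$ gives \eqref{eq:B}.
\end{proof}

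\begin{corollary}[Sets of allowed degrees, simple graphs and multigraphs]\label{cor:sets}
Let $\mS=\{s_0<s_1<\cdots\}$ be infinite, and let $G$ be uniform among the $(n,m)$-graphs, or the $(n,m)$-multigraphs, with all degrees in $\mS$. The conclusion of Theorem~\ref{th:weights} holds for all $F$, $t$ and $n\log n\ll m\ll n^2$ if and only if $s_{i+1}/s_i\to1$.
\end{corollary}

For example, graphs in which all degrees are primes, or all are squares, have the Erd\H{o}s--R\'enyi limit laws. Graphs in which all degrees are powers of $2$ do not.

\begin{proof}
If $s_{i+1}/s_i\to1$, then $\Delta(x)=\sum_{d\in\mS}x^d/d!$ has a term of size $e^{x-o(x)}$, so $\log\Delta(x)\sim x$.

Otherwise, there is $\theta>0$ such that $s_{i+1}\ge(1+\theta)s_i$ for infinitely many $i$. For these, take $\mu=(s_i+s_{i+1})/2$ and $n=4\lceil\mu^2\rceil$, so that $m\sim n^{3/2}/4$. The model is not empty, since half of the vertices may have each of the two degrees. Every allowed degree satisfies $|\xi_v-1|\ge\theta/(2+\theta)$.

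Let $F$ be $K_5$ in the simple case, and a vertex with two loops in the multigraph case. Both are strictly balanced, with density $2$. Consider the allowed degree sequence that maximizes $\proba(G[F]=0)$. Along subsequences where $d_{\max}=o(m)$, Theorem~\ref{th:poisson}~ii) shows that this probability stays bounded away from, and below, its limit for $G_p$. If instead $d_{\max}=\Omega(m)$, we are in the multigraph case, and the number of loops at a vertex of maximum degree tends to infinity in probability.
\end{proof}

\section{Perspectives and limitations}\label{sec:end}

Neither part of \eqref{H} can be dropped from Theorem~\ref{th:main}. For fixed $d\ge1$, a $d$-regular graph has no star with $d+1$ edges, while $G^*$ has one with high probability. A multigraph with one vertex of degree about $n^2$ and all other degrees $1$ has no double edge between distinct vertices, while $G^*$ has many. We have not treated bounded average degree, so the results of~\cite{CPGGR} on cycles for $m=\Theta(n)$ are not covered here.

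One might hope that large counts in $G$ and $G^*$ also have the same order of magnitude. This is false for simple graphs. Take $N$ vertices of degree $1$, two of degree $N/2$, and $N^{2/3}$ of degree $N^{1/2}$, so that \eqref{H} holds. In $G$, no copy of $K_{2,5}$ uses a vertex of degree $1$, so $G[K_{2,5}]=O(N^{14/3})$. In $G^*$, by symmetry, each of the first $N$ vertices is joined to each of the two large ones with probability $1/2-o(1)$. Hence $G^*[K_{2,5}]=\Omega(N^5)$ with high probability.

Several questions remain. We do not know a criterion as explicit as Theorem~\ref{th:threshold} with no logarithmic gap, although Theorem~\ref{th:main} reduces this to a question on independent edges. We have no necessary and sufficient condition for the conclusion of Theorem~\ref{th:weights} among all real weights. Finally, our method says nothing about induced subgraphs, or about Gaussian fluctuations beyond the threshold.

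\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}

\section{Appendix: two standard tools}

\subsection{The maximum entropy graph}

\begin{lemma}\label{lem:beta}
For every graphical $\vd$, the maximum entropy matrix $p^*$ is a limit of matrices satisfying \eqref{eq:beta}.
\end{lemma}

\begin{proof}
Let $\Lambda(\theta)=\sum_{u<v}\log(1+e^{\theta_u+\theta_v})-\sum_vd_v\theta_v$. Write $\operatorname{Ent}$ for entropy. Since $\log(1+e^s)\ge\operatorname{Ent}(q)+qs$ for $q\in[0,1]$, we have $\Lambda\ge\operatorname{Ent}(p^*)\ge0$.

For $\tau>0$, let $\theta$ minimize $\Lambda(\theta)+\tau\|\theta\|^2/2$, and put $x_v=e^{\theta_v}$. The expected degree of $v$ is then $d_v-\tau\theta_v$. As $\tau\|\theta\|^2\le2\Lambda(0)$, it tends to $d_v$ when $\tau\to0$. The entropy of this model is $\Lambda(\theta)+\tau\|\theta\|^2\ge\operatorname{Ent}(p^*)$. The maximizer $p^*$ is unique by strict concavity, so the matrices converge to it. Finally, if $\theta_u>\theta_v$, then $d_u-\tau\theta_u\ge d_v-\tau\theta_v$, so $d_u>d_v$.
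\end{proof}

\subsection{Moving one half-edge}

Recall that $\psi(\vd)$ is $\prod_vd_v!$ times the number of simple graphs with degrees $\vd$.

\begin{lemma}\label{lem:move}
Let $\vd'$ be obtained from $\vd$ by lowering $d_a\ge1$ and raising $d_b$ by one, where $a\ne b$.
\begin{itemize}
\item[i)] If $d_a>d_b$, then $\psi(\vd')\ge\psi(\vd)$.
\item[ii)] If all degrees are at most $2\mu$ and $\mu=o(n)$, then $\psi(\vd')\ge\psi(\vd)/2$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Classify the graphs by $c=|N(a)\cap N[b]|$. There are $d_a-c$ ways to replace an edge $az$ by a new edge $bz$. This preserves $c$, and can be undone in $d_b+1-c$ ways. It remains to note that $(d_a-c)/(d_b+1-c)\ge d_a/(d_b+1)$.

ii) Choose an edge $az$, and an oriented edge $yy'$ with both ends outside $N[z]\cup N[b]$. There are at least $d_a(M-O(\mu^2))\ge d_aM/2$ choices. Replace these two edges by $zy$ and $y'b$. Each graph with degrees $\vd'$ arises at most $(d_b+1)M$ times.
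\end{proof}

\end{document}
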